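\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{A note on on-line $r$-colorability of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\expt}{\mathbb{E}}
\newcommand{\mol}{m_{\mathrm{ol}}}

\begin{document}

\begin{abstract}
Let $\mol(k,r)$ denote the least number of edges with which an adversary can build, vertex by vertex, a $k$-uniform hypergraph that defeats any given on-line $r$-coloring algorithm.
Aslam and Dhagat introduced this problem in 1993, and for two colors the answer is known to be $\Theta(2^k)$.
For more colors the known estimates are $r^{k-1}$ from below and $O(\min\{kr^2,k^2\log r\})\cdot r^k$ from above.
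We improve both of them and show that $\mol(k,r)=\Theta(r^k)$ for all $k,r\geq 2$, with constants that depend neither on $k$ nor on $r$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} consists of a finite set of vertices and a family of edges, each of which is a set of exactly $k$ vertices.
An \emph{$r$-coloring} gives every vertex a color from $[r]=\{1,\ldots,r\}$, and it is \emph{proper} when no edge is monochromatic.
Throughout the paper $k,r\geq 2$ are integers, and $\log$ without a subscript is the natural logarithm.

The Erd\H{o}s--Hajnal problem asks for the least number $m(k,r)$ of edges in a $k$-graph with no proper $r$-coloring.
The probabilistic arguments of Erd\H{o}s \cite{Erd63,Erd64} give $m(k,r)\geq r^{k-1}$ and $m(k,r)=O(k^2r^k\log r)$.
The lower bound was improved by a factor of order $(k/\log k)^{(r-1)/r}$ by Radhakrishnan and Srinivasan \cite{RS00} for $r=2$, and by Cherkashin and Kozik \cite{CK15} for every fixed $r$.
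We refer to \cite{RC20} for a survey.

The on-line version of the problem is a game between \emph{Presenter} and \emph{Colorer}.
It starts with $N$ labelled edges, all of them empty.
In each round Presenter creates a new vertex and inserts it into any collection of edges that have fewer than $k$ vertices.
Colorer sees this collection and irrevocably gives the vertex a color from $[r]$.
Presenter wins if at some point an edge has $k$ vertices of the same color, and otherwise Colorer wins.
Let $\mol(k,r)$ be the least $N$ for which Presenter has a winning strategy.
Since she may present a fixed $k$-graph, $\mol(k,r)\leq m(k,r)$.

Aslam and Dhagat \cite{AD93} introduced the game for two colors.
They proved $\mol(k,2)\geq 2^{k-1}$, together with an upper bound that is exponential with a larger base.
Their lower bound is a potential argument in the style of Erd\H{o}s and Selfridge \cite{ES73}, and it gives $\mol(k,r)\geq r^{k-1}$ for every $r$.
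Duraj, Gutowski and Kozik \cite{DGK16} settled the case of two colors by showing that $\mol(k,2)=\Theta(2^k)$.
For general $r$, Khuzieva, Shabanov and Svyatokum \cite{KSS17} proved $\mol(k,r)=O(kr^{k+2})$.
To our knowledge, this bound and the off-line bound $O(k^2r^k\log r)$ have remained the best available for $r\geq3$.
Thus a factor of order $k$ separates the two sides already for three colors, and the dependence on $r$ is undetermined as well.
We determine the order of $\mol(k,r)$ in both parameters at once.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that for all $k,r\geq 2$,
\[
    2^{-12}\, r^k<\mol(k,r)\leq C\, r^k .
\]
\end{theorem}

Both bounds come from explicit deterministic strategies.
Colorer gains a factor of $r$ over the usual potential argument by weighting the colors unequally and taking a square root of the potential of each color.
Presenter imitates a random $k$-graph, and she loses only a constant factor when she rounds it to an actual one during the game.

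\section{Basic notions and the presenting procedure}

\subsection{Tools}

The first lemma bounds the effect of using a wrong probability when we average a square root.

\begin{lemma}
\label{lem:sqrt}
Let $0<p<1$, $0\leq\pi\leq1$ and $u,v\geq0$, and put $X=pu+(1-p)v$. Then
\[
    \pi\sqrt{u}+(1-\pi)\sqrt{v}\leq\sqrt{X}\left(1+\frac{(\pi-p)^2}{2p(1-p)}\right).
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side is at most
\[
    X\left(\frac{\pi^2}{p}+\frac{(1-\pi)^2}{1-p}\right)=X\left(1+\frac{(\pi-p)^2}{p(1-p)}\right).
\]
It remains to use $\sqrt{1+x}\leq1+x/2$.
\end{proof}

Given positive numbers $h_t$ and a finite set $W$ of indices, we write $h(W)=\sum_{t\in W}h_t$.
We denote by $e_j(W)$ the $j$-th elementary symmetric polynomial of $(h_t)_{t\in W}$, with $e_0(W)=1$.
Clearly $e_j(W)\leq h(W)^j/j!$.
The second lemma is a converse to this inequality.

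\begin{lemma}
\label{lem:distinct}
Let $a=h(W)>0$ and $g_t=kh_t/a$. If $g_t\leq1/2$ for every $t\in W$, then
\[
    e_k(W)\geq\frac{a^k}{k!}\exp\Big(-2\sum_{t\in W}g_t^2\Big).
\]
\end{lemma}
\begin{proof}
Put $p_t=h_t/a\leq 1/(2k)$, and note that $|W|\geq 2k$.
Draw distinct elements $t_1,\ldots,t_k$ of $W$, each time choosing among the remaining elements with probability proportional to $p_t$.
Let $\mu_i=p_{t_1}+\ldots+p_{t_{i-1}}$, so that $\mu_i\leq1/2$.
A particular sequence is drawn with probability $\prod_i p_{t_i}/(1-\mu_i)$, and hence
\[
    \frac{k!\,e_k(W)}{a^k}=\expt\Big[\prod_{i=1}^k(1-\mu_i)\Big]\geq\expt\Big[\exp\Big(-2\sum_{i=1}^k\mu_i\Big)\Big].
\]
In every step the element $t$ is drawn with probability at most $2p_t$, so $\expt[\mu_i]\leq2(i-1)\sum_tp_t^2$.
By Jensen's inequality the right side is at least $\exp(-2k^2\sum_tp_t^2)$.
\end{proof}

\subsection{Preliminaries}
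\label{sec:chips}

Following \cite{AD93,DGK16,KSS17}, we describe the strategies of Colorer in terms of a \emph{chip game}.
The board has $r$ \emph{sides}, and each side initially holds $N$ chips at level $0$.
In each round Presenter \emph{pushes} any set of chips and Colorer chooses a side.
The pushed chips on the chosen side move one level up, and all other pushed chips are removed.
Presenter wins if some chip reaches level $k$.

If Colorer wins the chip game, then he also wins the hypergraph game with $N$ edges.
Indeed, he represents each edge $e$ by chips $(e,c)$, one on each side $c\in[r]$.
When a new vertex is inserted into $e$, he regards the remaining chips of $e$ as pushed, and he colors the vertex with the side that his strategy chooses.
The chip $(e,c)$ stays on the board as long as all vertices of $e$ have color $c$, and its level is then the current size of $e$.

\subsection{The presenting procedure}
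\label{sec:procedure}

For integers $J\geq0$ let
\[
    \eta_J:=(J+480)^{-2},\qquad \theta_J:=48\log\Big(1+\frac{J}{480}\Big).
\]
We will use that $\eta_J\leq 0.01$, $\sum_{J\geq1}\eta_J\leq1/480$, $\theta_0=0$ and $0<\theta_{J+1}-\theta_J\leq1/10$.

The rounds are grouped into \emph{blocks} $B_k,B_{k-1},\ldots,B_1$, played in this order.
Block $B_J$ has $r(J+480)^4$ rounds, and we assign to each round $t\in B_J$ the \emph{length} $h_t:=\eta_J^2$.
Thus $h(B_J)=r$ for every $J$, and the rounds get longer towards the end of the game.

The edges are divided into \emph{batches} numbered $q=0,\ldots,k-1$.
Batch $q$ has
\[
    N_q:=\left\lceil\frac{C_0\,r^k}{(q+1)^2}\right\rceil
\]
edges, where $C_0$ is an absolute constant chosen in Section \ref{sec:leading}.
It takes part only in the blocks $B_k,\ldots,B_{q+1}$.
The batches see the same vertices and the same answers, but otherwise they are handled separately, so we describe the procedure for a fixed $q$.

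Let $1,\ldots,n$ be the rounds in which the batch takes part.
For $0\leq t\leq n$ and $0\leq j\leq k$ define
\[
    \delta:=\frac{r(\theta_q+1)}{2},\qquad s_t:=\delta+\sum_{t<u\leq n}h_u,\qquad b_j(t):=\frac{s_t^{\,j}}{j!}.
\]
Since $s_{t-1}=s_t+h_t$, for $j\geq1$ we have
\begin{equation}
\label{eq:pascal}
    b_j(t-1)\geq b_j(t)+h_t\,b_{j-1}(t).
\end{equation}
An edge of the batch has \emph{type} $(c,j)$ if it lacks exactly $j$ vertices and all its current vertices have color $c$.
In particular, an empty edge has type $(c,k)$ for every $c$.
Presenter maintains nonnegative numbers $y_{c,j}(t)$.
The value $y_{c,k}(t)$ is always equal to $y:=N_q/b_k(0)$, and $y_{c,j}(0)=0$ for $j<k$.
Round $t$ has two steps.

\begin{enumerate}
\item \textbf{Insertion}

For $c\in[r]$ and $j\in[k]$ let
\[
    z_{c,j}:=\lfloor h_t\,b_{j-1}(t)\,y_{c,j}(t-1)\rfloor .
\]
For every $c$ and every $1\leq j<k$, Presenter inserts the new vertex into $z_{c,j}$ edges of type $(c,j)$.
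The number $z_{c,k}$ does not depend on $c$, and she also inserts the vertex into that many empty edges.

\item \textbf{Update}

If Colorer answers with color $c$, then for $0\leq j<k$ she sets
\[
    y_{c,j}(t):=y_{c,j}(t-1)+\frac{z_{c,j+1}}{b_j(t)} .
\]
The numbers that belong to the other colors stay unchanged.
\end{enumerate}

\begin{lemma}
\label{lem:invariant}
The procedure can always be carried out.
After round $t$ there are at least $b_j(t)\,y_{c,j}(t)$ edges of type $(c,j)$, for all $c\in[r]$ and $0\leq j\leq k$.
\end{lemma}
\begin{proof}
The bound holds for $t=0$.
Suppose that it holds after round $t-1$.
By \eqref{eq:pascal}, for $j\geq1$ Presenter can select $z_{c,j}$ edges of type $(c,j)$, and at least $b_j(t)y_{c,j}(t-1)$ edges of this type remain unselected.
The latter is also true for $j=0$, since $b_0=1$ and no complete edge is selected.
If the answer is $c$ and $j<k$, then $z_{c,j+1}$ further edges acquire type $(c,j)$, which matches the update.
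\end{proof}

Thus Presenter wins as soon as $y_{c,0}(t)>0$ for some color in some batch.

\subsection{Main result}

We first give a simple strategy for Colorer, which suffices when $k$ is bounded.
It keeps some colors in reserve, an idea that Alon \cite{Alon85} used for the off-line problem.

\begin{prop}
\label{prop:simple}
If $N<(r/2)^k$, then Colorer wins the chip game.
\end{prop}

A different potential removes the exponential loss in $k$.

\begin{prop}
\label{prop:improved}
If $k\geq11$ and $N\leq2^{-12}r^k$, then Colorer wins the chip game.
\end{prop}

These propositions, proved in Sections \ref{sec:simple} and \ref{sec:improved}, give the lower bound in Theorem \ref{thm:main}.
Sections \ref{sec:rounding} and \ref{sec:leading} are devoted to the following statement.

\begin{prop}
\label{prop:upper}
For a suitable absolute constant $C_0$, the presenting procedure creates a monochromatic edge against every strategy of Colorer.
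\end{prop}

The procedure uses $\sum_qN_q\leq2C_0r^k+k$ edges, so the upper bound in Theorem \ref{thm:main} follows with $C=2C_0+1$.

\section{Analysis}

\subsection{Simple bound for Colorer}
\label{sec:simple}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Call $R=\lceil r/2\rceil$ of the sides \emph{main} and the other $\lfloor r/2\rfloor$ sides \emph{spare}.
A chip at level $\ell$ on a main side has value $R^\ell$.
Let $\Psi$ be the total value on the main sides, so that initially $\Psi=RN$.

In each round Colorer finds a main side on which the value of the pushed chips is smallest.
If this value is below $R^{k-1}$, he chooses that side.
Then no chip reaches level $k$ and $\Psi$ does not increase.
Otherwise he chooses a spare side that he has not chosen before.
The chips on that side reach level at most $1$, and $\Psi$ drops by at least $R^k$.
For the second case to arise $\lfloor r/2\rfloor+1$ times we would need
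\[
    N\geq(\lfloor r/2\rfloor+1)R^{k-1}\geq(r/2)^k .
\]
Hence Colorer never runs out of spare sides.
\end{proof}

\subsection{Improved bound for Colorer}
\label{sec:improved}

Assume that $k\geq11$ and $N\leq2^{-12}r^k$.
We split the unit interval into $r$ unequal parts by putting
\[
    \beta:=\frac{k+1}{k-3},\qquad P_c:=\Big(\frac{c}{r}\Big)^{\beta},\qquad p_c:=P_c-P_{c-1}.
\]
A chip at level $\ell$ on side $c$ has value $p_c^{-\ell}$.
Let $X_c$ be the total value on side $c$, and let
\[
    \Phi:=\sum_{c\in[r]}\sqrt{X_c}.
\]
Initially $\Phi=r\sqrt N$.
We denote by $v_c:=p_c^{1-k}$ the value of a chip at level $k-1$ on side $c$.
The next lemma collects what we need to know about these numbers.

\begin{lemma}
\label{lem:weights}
Let $\gamma:=\beta2^\beta/r$. Then
\begin{enumerate}
\item $p_c/(1-p_c)\leq\gamma$ for every $c\in[r]$,
\item $v_1>r^2N$,
\item for every $T\subseteq[r]\setminus\{1\}$, with $Q=\sum_{c\in T}p_c$, we have
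\[
    \Big(\sum_{c\in T}\sqrt{v_c}\Big)^2\geq\frac{\gamma r^2N}{4}\Big(\frac{Q}{1-Q}\Big)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $x^\beta$ is convex, so $p_c\leq(\beta/r)(c/r)^{\beta-1}\leq\beta/r$ and $1-p_c\geq1-p_r=(1-1/r)^\beta\geq2^{-\beta}$.
This proves (1).
Since $\beta(k-1)\geq k+3$, we have $v_1=r^{\beta(k-1)}\geq r^{k+3}$, which proves (2).

Now let $c\geq2$.
From $(\beta-1)(k+1)=4\beta$ and $P_c\leq2^\beta P_{c-1}$ we get
\[
    p_c^{k+1}\leq(\beta/r)^{k+1}P_c^4\leq4^\beta(\beta/r)^{k+1}P_{c-1}^2P_c^2 .
\]
With $A:=2^{-\beta}(r/\beta)^{(k+1)/2}$, this gives
\[
    \sqrt{v_c}=p_c\cdot p_c^{-(k+1)/2}\geq\frac{A\,p_c}{P_{c-1}P_c}=A\int_{P_{c-1}}^{P_c}\frac{dx}{x^2}.
\]
The intervals $(P_{c-1},P_c]$ with $c\in T$ form a subset of $(0,1]$ of measure $Q$, and the integrand is decreasing. Therefore
\[
    \sum_{c\in T}\sqrt{v_c}\geq A\int_{1-Q}^1\frac{dx}{x^2}=\frac{AQ}{1-Q}.
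\]
It remains to check that $A^2\geq\gamma r^2N/4$, which is equivalent to $N\leq4\cdot8^{-\beta}\beta^{-(k+2)}r^k$.
For $k\geq11$ we have $8^\beta\leq8^{3/2}<23$ and
\[
    \beta^{k+2}\leq\exp\Big(\frac{4(k+2)}{k-3}\Big)\leq\exp(6.5)<666 .
\]
As $23\cdot666<4\cdot2^{12}$, the inequality holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improved}]
Consider a round at whose start $\Phi\leq r\sqrt N$.
Call a side \emph{blocked} if one of the chips pushed on it is at level $k-1$.
It suffices to show that Colorer can choose an unblocked side without increasing $\Phi$.

Let $T$ be the set of blocked sides and let $U=[r]\setminus T$.
Write $\Phi_T$ and $\Phi_U$ for the corresponding parts of $\Phi$, and put $Q=\sum_{c\in T}p_c$.
Since $X_1\leq\Phi^2\leq r^2N<v_1$, side $1$ is not blocked, and so $Q<1$.
We choose a random side, taking $c\in U$ with probability $\pi_c=p_c/(1-Q)$.

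Let $c\in U$, and let $x$ be the value of the chips pushed on this side.
The new total value on it is $X_c-x+x/p_c$ if $c$ is chosen, and $X_c-x$ otherwise.
The average of these two numbers with weights $p_c$ and $1-p_c$ is $X_c$, and $\pi_c-p_c=p_cQ/(1-Q)$.
By Lemma \ref{lem:sqrt} and Lemma \ref{lem:weights}(1), the expected increase of $\Phi_U$ is at most
\begin{equation}
\label{eq:gain}
    \frac{\gamma\,\Phi_U}{2}\Big(\frac{Q}{1-Q}\Big)^2 .
\end{equation}
If $T$ is empty, this is zero and we are done.

Otherwise every side $c\in T$ loses a chip of value $v_c$, so $\sqrt{X_c}$ decreases by at least $v_c/(2\sqrt{X_c})$.
By the Cauchy--Schwarz inequality and Lemma \ref{lem:weights}(3), the decrease of $\Phi_T$ is at least
\[
    \sum_{c\in T}\frac{v_c}{2\sqrt{X_c}}\geq\frac{1}{2\Phi_T}\Big(\sum_{c\in T}\sqrt{v_c}\Big)^2\geq\frac{\gamma r^2N}{8\Phi_T}\Big(\frac{Q}{1-Q}\Big)^2 .
\]
This is at least \eqref{eq:gain}, because $\Phi_T\Phi_U\leq\Phi^2/4\leq r^2N/4$.
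Hence some side in $U$ does not increase $\Phi$.
\end{proof}

\subsection{Rounding errors}
\label{sec:rounding}

We turn to Presenter.
Fix a batch $q$ and a color $c$, and keep the notation of Section \ref{sec:procedure}.
Let $W\subseteq[n]$ be a nonempty set of rounds in each of which Colorer answered $c$.
We do not require that $W$ contains all such rounds.
Write $W_{>t}=\{u\in W:u>t\}$, and define
\[
    a:=h(W),\qquad \sigma:=\frac ka,\qquad Y:=N_q\Big(\frac{a}{s_0}\Big)^k=\frac{y\,a^k}{k!}.
\]
For $t\in W$ put
\[
    w_t:=h(W_{>t}),\qquad g_t:=\sigma h_t,\qquad \lambda_t:=\sigma w_t .
\]
Informally, $Y$ is the number of edges of color $c$ that we would get if edges were divisible and rounds were infinitely short.
The next lemma says how large $Y$ has to be in the actual game.

\begin{lemma}
\label{lem:rounding}
Suppose that $g_t\leq1/2$ and $w_t\leq0.9\,s_t$ for every $t\in W$, and that
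\begin{equation}
\label{eq:criterion}
    Y>20\,\exp\Big(4\sum_{t\in W}g_t^2\Big)\Big(\sum_{t\in W}\sqrt{g_t}\,e^{-\lambda_t/80}\Big)^2 .
\end{equation}
Then batch $q$ contains a monochromatic edge with $k$ vertices.
\end{lemma}
\begin{proof}
Define numbers $\hat y_j(t)$ by the same recursion as $y_{c,j}(t)$, but with an update only in the rounds of $W$.
That is, $\hat y_k(t)=y$, $\hat y_j(0)=0$ for $j<k$, nothing changes in a round $t\notin W$, and for $t\in W$ and $j<k$,
\[
    \hat y_j(t)=\hat y_j(t-1)+\frac{\lfloor h_tb_j(t)\hat y_{j+1}(t-1)\rfloor}{b_j(t)}
    =\hat y_j(t-1)+h_t\hat y_{j+1}(t-1)-\varepsilon_{t,j}.
\]
The second equality defines the \emph{error} $\varepsilon_{t,j}$, which satisfies
\begin{equation}
\label{eq:error}
    0\leq\varepsilon_{t,j}\leq\min\big\{h_t\hat y_{j+1}(t-1),\ 1/b_j(t)\big\}.
\end{equation}
The recursion is monotone, so $y_{c,j}(t)\geq\hat y_j(t)$.
By Lemma \ref{lem:invariant} it is enough to prove that $\hat y_0(n)>0$.

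Consider the sum $\sum_{j=0}^k\hat y_j(t)\,e_j(W_{>t})$.
It equals $y\,e_k(W)$ for $t=0$ and $\hat y_0(n)$ for $t=n$, and it does not change in rounds outside $W$.
For $t\in W$ and $j\geq1$ we have $e_j(W_{>t-1})=e_j(W_{>t})+h_te_{j-1}(W_{>t})$, so in round $t$ the sum decreases only by the weighted errors.
Thus
\begin{equation}
\label{eq:telescope}
    \hat y_0(n)=y\,e_k(W)-\sum_{t\in W}\sum_{j=0}^{k-1}\varepsilon_{t,j}\,e_j(W_{>t}).
\end{equation}
By Lemma \ref{lem:distinct}, the first term is at least $Y\exp(-2\sum_tg_t^2)$.

Fix $t\in W$, and put $\omega=w_t/a$ and $\rho=19/20$.
Since the errors are nonnegative,
\[
    \hat y_{j+1}(t-1)\leq y\,e_{k-1-j}(W\cap[t-1])\leq\frac{y\,(a-w_t)^{k-1-j}}{(k-1-j)!}.
\]
Moreover, $e_j(W_{>t})\leq w_t^j/j!$ and $w_t/s_t\leq0.9\leq\rho^2$.
The two bounds in \eqref{eq:error} now give
\[
    \varepsilon_{t,j}\,e_j(W_{>t})\leq\min\big\{Yg_tf_j,\ \rho^{2j}\big\},
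    \quad\text{where}\quad f_j=\binom{k-1}{j}\omega^j(1-\omega)^{k-1-j}.
\]
We bound the minimum by the geometric mean and apply the Cauchy--Schwarz inequality:
\begin{align*}
    \sum_{j=0}^{k-1}\varepsilon_{t,j}\,e_j(W_{>t})
    &\leq\sqrt{Yg_t}\,\Big(\sum_{j=0}^{k-1}f_j\rho^j\Big)^{1/2}\Big(\sum_{j\geq0}\rho^j\Big)^{1/2}\\
    &=\sqrt{20\,Yg_t}\,\Big(1-\frac{\omega}{20}\Big)^{(k-1)/2}
    \leq\sqrt{20\,Yg_t}\;e^{-\lambda_t/80}.
\end{align*}
In the last step we used $(k-1)\omega\geq k\omega/2=\lambda_t/2$.
After summing over $t\in W$, we see from \eqref{eq:criterion} that the right side of \eqref{eq:telescope} is positive.
\end{proof}

\subsection{The leading color}
\label{sec:leading}

Suppose that all the blocks have been played.
We find a batch, a color and a set $W$ to which Lemma \ref{lem:rounding} applies.
The color will be the first one that gets ahead of its fair share by a logarithmic margin.
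Being the first guarantees that it did not collect its rounds too early, and the margin pays for the small size of its batch.

\subsubsection{The choice of $q$, $c$ and $W$}

Let $x_{c,I}$ be the total length of the rounds of $B_I$ in which Colorer answered $c$.
For $0\leq J\leq k$ define the \emph{lead} of color $c$ by
\[
    Z_c(J):=\sum_{J<I\leq k}(1-\eta_I)(x_{c,I}-1).
\]
Every block has length $r$, so $\sum_cZ_c(J)=0$.
Let $q$ be the largest $J$ for which some color has $Z_c(J)\geq\theta_J$, and fix such a color $c$.
This is well defined because $\theta_0=0$, and $q<k$ because all leads vanish at $J=k$ while $\theta_k>0$.
For $J>q$ all $r$ leads are below $\theta_J$ and sum up to zero, so
\begin{equation}
\label{eq:lead}
    -(r-1)\theta_J<Z_c(J)<\theta_J\qquad\text{for }q<J\leq k.
\end{equation}

The set $W$ consists of all rounds with answer $c$ in the blocks $B_I$ with $I>q+1$, and of some rounds with answer $c$ in $B_{q+1}$.
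Writing $x_I=h(W\cap B_I)$, we select the latter so that
\[
    Z:=\sum_{q<I\leq k}(1-\eta_I)(x_I-1)\quad\text{satisfies}\quad\theta_q\leq Z\leq\theta_q+1 .
\]
This can be done by adding the rounds one at a time.
With none of them the sum is less than $\theta_{q+1}-0.99<\theta_q$, with all of them it is $Z_c(q)\geq\theta_q$, and one round adds at most $1$.
For $q<J\leq k$ we then have
\begin{equation}
\label{eq:tail}
    \sum_{q<I\leq J}(1-\eta_I)x_I=\sum_{q<I\leq J}(1-\eta_I)+Z-Z_c(J).
\end{equation}
From now on the notation of Sections \ref{sec:procedure} and \ref{sec:rounding} refers to these $q$, $c$ and $W$.

\subsubsection{The main term}

Put $D:=\sum_{I>q}\eta_Ix_I$, and note that $0\leq D\leq0.01a$.
Equation \eqref{eq:tail} with $J=k$ gives
\begin{equation}
\label{eq:total}
    k-q+\theta_q-\frac1{480}\leq a-D\leq k-q+\theta_q+1\leq k+1 .
\end{equation}
In particular $(k-q)/2\leq a\leq2k$.
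Since $(k-q)(q+1)\geq k$, it follows that
\begin{equation}
\label{eq:sigma}
    \tfrac12\leq\sigma\leq2(q+1).
\end{equation}
For $t\in W\cap B_J$ we have $J\geq q+1$, and so $g_t=\sigma\eta_J^2\leq2J\eta_J^2\leq\eta_J/240$.
Therefore $g_t\leq1/2$, and
\begin{equation}
\label{eq:collisions}
    4\sum_{t\in W}g_t^2\leq4\sum_{J>q}\sigma x_J\cdot\frac{\eta_J}{240}\leq\sigma D .
\end{equation}

Next, $s_0=ra'$ with $a'=k-q+(\theta_q+1)/2$.
The inequality $\log(a/a')\geq(a-a')/a$ and \eqref{eq:total} yield
\[
    k\log\frac{a}{a'}\geq\sigma(a-a')\geq\sigma D+\sigma\Big(\frac{\theta_q}{2}-0.6\Big).
\]
If $q\geq25$, then $\theta_q\geq2.4$, and by \eqref{eq:sigma} the last summand is at least $\theta_q/8$.
If $q\leq24$, then $1/2\leq\sigma\leq50$, and it is at least $\theta_q/8-30$.
As $\exp(\theta_q/8)=(1+q/480)^6$, in both cases
\begin{equation}
\label{eq:Y}
    Y\geq\frac{C_0}{(q+1)^2}\Big(1+\frac q{480}\Big)^6e^{\sigma D-30}
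    \geq\frac{C_0}{480^6\,e^{30}}\,(q+480)^4\,e^{\sigma D}.
\end{equation}

\subsubsection{The remaining length}

Let $t\in W\cap B_J$ and $L=J-q\geq1$.
We claim that
\begin{equation}
\label{eq:remaining}
    \frac{L-1}{2}\leq w_t\leq0.9\,s_t .
\end{equation}
The left inequality is trivial for $L=1$.
For $L\geq2$, the blocks $B_{J-1},\ldots,B_{q+1}$ come after round $t$, so \eqref{eq:tail} and \eqref{eq:lead}, applied to $J-1$, give
\[
    w_t\geq\sum_{q<I\leq J-1}x_I\geq0.99(L-1)+\theta_q-\theta_{J-1}\geq0.89(L-1).
\]

For the right inequality let $S=s_t-\delta$ be the total length of the rounds $t+1,\ldots,n$.
Then $w_t\leq S$ and $rL\leq S+r$.
Using \eqref{eq:tail}, the lower bound in \eqref{eq:lead}, and $r\geq2$, we obtain
\begin{align*}
    0.99\,w_t&\leq\sum_{q<I\leq J}(1-\eta_I)x_I
    \leq L+\theta_q+1+(r-1)\Big(\theta_q+\frac L{10}\Big)\\
    &\leq0.55\,rL+r\theta_q+1
    \leq0.55\,S+r(\theta_q+1.05).
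\end{align*}
Hence $w_t\leq0.56\,S+2.2\,\delta$.
Combining this with $w_t\leq S$, we conclude that
\[
    w_t\leq0.7\,S+0.3\,(0.56\,S+2.2\,\delta)\leq0.9\,(S+\delta),
\]
which proves \eqref{eq:remaining}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We have verified that $g_t\leq1/2$ and $w_t\leq0.9\,s_t$ on $W$, so only \eqref{eq:criterion} is left.
Let $t\in W\cap B_J$.
By \eqref{eq:remaining} and \eqref{eq:sigma} we have $J-q\leq1+2w_t\leq1+4\lambda_t$.
Consequently $J+480\leq2(q+480)(1+\lambda_t)$, and
\[
    g_t^{-1/2}=\sigma^{-1/2}(J+480)^2\leq4\sqrt2\,(q+480)^2(1+\lambda_t)^2 .
\]
Since $\lambda_t=\sum_{u\in W_{>t}}g_u$, the intervals $[\lambda_t,\lambda_t+g_t)$ with $t\in W$ are pairwise disjoint.
Each of them is shorter than $1$, and therefore
\[
    \sum_{t\in W}g_t\,(1+\lambda_t)^2e^{-\lambda_t/80}\leq K:=\int_0^\infty(1+x)^2e^{(1-x)/80}\,dx<\infty .
\]
The last two displays give
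\[
    \sum_{t\in W}\sqrt{g_t}\,e^{-\lambda_t/80}\leq4\sqrt2\,K\,(q+480)^2 .
\]
Together with \eqref{eq:collisions}, this bounds the right side of \eqref{eq:criterion} by $640K^2(q+480)^4e^{\sigma D}$.
In view of \eqref{eq:Y}, condition \eqref{eq:criterion} holds for any $C_0>640K^2\cdot480^6e^{30}$.
By Lemma \ref{lem:rounding}, batch $q$ contains a monochromatic edge.
\end{proof}

\section{Remarks}

\subsection{On-line list coloring}

In the painting game of Schauz \cite{Sch09} and Zhu \cite{Zhu09}, Lister repeatedly marks a set of uncolored vertices of a hypergraph, and Painter colors a subset of it that contains no edge.
Lister wins if some vertex has been marked $k$ times and is still uncolored.
The \emph{paint number} is the least $k$ for which Painter wins.

Let $\chi_P(N,r)$ be the paint number of the complete $r$-partite $r$-graph with parts of size $N$.
A set of its vertices contains no edge exactly when it misses one of the parts.
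Painter may therefore be assumed to choose a part and color all marked vertices outside it, and the painting game becomes the chip game.
It was shown in \cite{DGK16} that $\chi_P(N,2)=\log_2N+O(1)$, and in \cite{KSS17} that $\chi_P(N,r)=(1+o(1))\log_rN$ for fixed $r$.
Our strategies for Colorer work in the chip game, and by Section \ref{sec:chips} Presenter wins the chip game whenever $N\geq\mol(k,r)$.
This gives the following.

\begin{cor}
For all $N\geq1$ and $r\geq2$,
\[
    \log_r(N/C)<\chi_P(N,r)\leq\max\big\{2,\ \lceil\log_r(2^{12}N)\rceil\big\}.
\]
\end{cor}

Thus $\chi_P(N,r)=\log_rN+O(1)$ uniformly in $r$, and for $r\geq2^{12}C$ these bounds leave at most two possible values.

\subsection{Comparison with the off-line problem}

Theorem \ref{thm:main} and the bound of \cite{CK15} show that for every fixed $r$ the ratio $m(k,r)/\mol(k,r)$ is at least of order $(k/\log k)^{(r-1)/r}$.
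The earlier upper bounds on $\mol(k,r)$ were strong enough to show that this ratio is unbounded only for $r=2$.

Our edges are labelled and may coincide as sets, but this gives Presenter no advantage.
Whenever she would complete several identical edges with the same vertex, she can complete just one of them and abandon the rest.
At the end she fills each incomplete edge with new vertices of its own.

\subsection{The constants}

We made no attempt to optimize the constants, and for $r<2^{12}$ the classical lower bound $r^{k-1}$ is better than ours.
We do not know whether $\mol(k,r)/r^k$ converges as $k\to\infty$ for fixed $r$.
It would be interesting to find the limit, if it exists, already for two colors.

\end{document}
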